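# Stochastic thermodynamics of fields: Fluctuation theorems without a cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unifying integral fluctuation theorem of stochastic thermodynamics concerns finitely many degrees of freedom. For a driven field its ingredients can diverge with the ultraviolet cutoff, and the steady states visited by the protocol can be mutually singular. It is shown that a finite version of the theorem nevertheless exists. For field equations with a Gaussian steady state, the mean excess entropy production obeys a bound that is independent of the cutoff and of the nonlinearity. For the continuum Kardar-Parisi-Zhang equation on a ring with time-dependent noise, the log-ratio of forward and reversed path probabilities is an explicit linear functional of the mean height. Integral and detailed fluctuation theorems, a Jarzynski relation, a second law and a fluctuation-dissipation theorem follow, all at finite time and arbitrary coupling.

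## 1 Introduction

Stochastic thermodynamics assigns work, heat and entropy to individual trajectories of a driven system. Its central exact result is Seifert's integral fluctuation theorem (IFT) [1,2]

$$\langle e^{-\Delta s_{\rm m}}\,p_1(x_t)/p_0(x_0)\rangle=1 .\tag{1}$$

Here $\Delta s_{\rm m}$ is the entropy given to the medium, $p_0$ the initial density and $p_1$ any normalized density. Particular choices of $p_1$ yield the IFT for total entropy production, the Jarzynski relation [3] and end-point relations [4]. Reference [2] proposed carrying these relations over to stochastic fields, with the Kardar-Parisi-Zhang (KPZ) equation [5] as test case, and asked whether they constrain correlation functions and exponents.

Two obstacles stand in the way. First, the mean entropy production of the KPZ equation diverges with the cutoff [6]. Second, steady states with different surface tension or noise strength are mutually singular in the continuum. The analogue of the free energy difference between them is infinite.

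Existing fluctuation theorems for KPZ interfaces concern lattice models [7-9]. The closest is that of Minoguchi and Sasa [9], who use an excess entropy production to study the response to a localized force. Work identities for field theories have been obtained from formal path integrals or perturbation theory [10]. Recent rigorous treatments of semilinear field equations use densities relative to one fixed reference measure [11]. The KPZ equation with time-dependent noise has been studied by other methods in [12].

This article establishes fluctuation theorems for driven fields in the presence of both obstacles. As in the relation of Hatano and Sasa [13], the housekeeping part of the entropy production is left out. The new point is that the remainder stays finite in the continuum and, for the KPZ equation, can be read off from the mean height alone. Section 2 recalls the finite-dimensional theory, and Sect. 3 gives a cutoff-independent bound. Section 4 states the main result, eq. (15), and its consequences. Its proof is given in Sect. 5.

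## 2 Driven steady states

### 2.1 Langevin dynamics and path weights

Consider $x(\tau)\in\mathbb R^n$, $0\le\tau\le t$, with

$$dx=[-D(\tau)M\nabla\phi+v]\,d\tau+\sqrt{2D(\tau)M}\,dB,\qquad \nabla\cdot v=0,\quad v\cdot\nabla\phi=0 .\tag{2}$$

The matrix $M$ is constant and positive definite, and $B$ is a standard Brownian motion. The coefficients are smooth in $x$, and continuous and piecewise $C^1$ in $\tau$. At frozen $\tau$, the normalized density $p^s=e^{-\phi(x,\tau)}$ is stationary.

The dual process $x^\dagger$ has the reversed protocol, $\tau\to t-\tau$, and $-v$ in place of $v$. Both processes start in their steady state and are assumed not to explode. For any bounded path observable $O$, one then has the known relation [13,14]

$$\langle e^{-Y}O[x(\cdot)]\rangle=\langle O[x^\dagger(t-\cdot)]\rangle,\qquad Y\equiv\int_0^t\partial_\tau\phi\,d\tau .\tag{3}$$

For $v=0$, the excess entropy production $Y$ is the dissipated work in units of the temperature.

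To derive (3), take as reference the driftless motion started from Lebesgue measure, which is invariant under time reversal. By Girsanov's formula, a process with drift $b$ has the relative weight

$$e^{-\phi(x_0,0)}\exp\Big\{\int\frac{b\cdot M^{-1}\circ dx}{2D}-\int\Big[\frac{b\cdot M^{-1}b}{4D}+\frac{\nabla\cdot b}{2}\Big]d\tau\Big\}.$$

The conditions on $v$ make the second integral the same for the dual drift $b^\dagger$. The first integral changes sign when the path is read backwards, and $b+b^\dagger=-2DM\nabla\phi$. The log-ratio of the two weights is therefore $\phi(x_t,t)-\phi(x_0,0)-\int\nabla\phi\circ dx=Y$.

### 2.2 Passing to a limit

Suppose that a sequence of pairs of laws for $(\omega,Y)$ obeys $dP'_N=e^{-Y}dP_N$, and that both sequences converge weakly to probability laws $P$ and $P'$. Then $dP'=e^{-Y}dP$.

Indeed, the relation passes to the limit on test functions $O(\omega)\chi(Y)$ with $O$ bounded and continuous and $\chi$ continuous with compact support. These functions determine the measures. It is thus sufficient to control $Y$ in law under both protocols.

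## 3 Field equations with a Gaussian steady state

### 3.1 A cutoff-independent bound

Let $u$ collect the first $n$ modes of a field, with

$$du=[-\nu(\tau)Au+v(u,\tau)]\,d\tau+\sqrt{2D(\tau)A}\,dB .\tag{4}$$

Here $A$ is diagonal with eigenvalues $0<\alpha_1\le\alpha_2\le\dots\to\infty$. The nonlinearity $v$ is homogeneous quadratic in $u$, with $u\cdot v=0$ and $\nabla\cdot v=0$. It may depend on $n$ in any way. Since $v$ conserves $|u|^2$, there is no explosion and all moments are finite.

This is (2) with $M=A$ and $p^s\propto e^{-\kappa|u|^2/2}$, where $\kappa\equiv\nu/D$. In the steady state $|u|^2/n\to1/\kappa$ almost surely as $n\to\infty$. Different values of $\kappa$ therefore give mutually singular limits. The excess entropy production is

$$Y_n=\frac12\int_0^t\dot\kappa\,\big(|u|^2-n/\kappa\big)\,d\tau .\tag{5}$$

The first result is that, for every $n$ and every such nonlinearity,

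$$0\le\langle Y_n\rangle\le\frac{\alpha_1\,{\rm Tr}A^{-1}}{2}\,\big(e^{J/\alpha_1}-1\big),\qquad J\equiv\int_0^t\frac{\dot\kappa^2}{\kappa^2\nu}\,d\tau .\tag{6}$$

Controlling dissipation through the cost of transporting the steady state is an idea also used for annealed sampling [15].

The lower bound follows from (3) and Jensen's inequality. For the upper bound, let $p$ solve the Fokker-Planck equation and set

$$f=p/p^s,\qquad K=\langle\ln f\rangle,\qquad I=D\langle\nabla\ln f\cdot A\nabla\ln f\rangle .$$

Write $\mathcal Y(\tau)$ for the mean of (5) accumulated up to time $\tau$. The usual entropy balance reads $\dot K=\dot{\mathcal Y}-I$, so that

$$\mathcal Y(\tau)=K(\tau)+\int_0^\tau I\,ds\tag{7}$$

with both terms non-negative. Integration by parts gives $\langle u\cdot\nabla\ln f\rangle=\kappa\langle|u|^2\rangle-n$. With $\dot J=\dot\kappa^2/(\kappa^2\nu)$, the Cauchy-Schwarz inequality yields

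$$\dot{\mathcal Y}=\frac{\dot\kappa}{2\kappa}\langle u\cdot\nabla\ln f\rangle\le\frac I2+\frac{\dot J}{8}\,\kappa\langle u\cdot A^{-1}u\rangle .\tag{8}$$

Next apply the entropy inequality $\langle g\rangle\le K+\ln\int p^se^{g}$ to $g=\alpha_1\kappa\,u\cdot A^{-1}u/4$. The Gaussian integral equals $\prod_k(1-\alpha_1/2\alpha_k)^{-1/2}$. Since $-\frac12\ln(1-z)\le z$ for $0\le z\le\frac12$,

$$\kappa\langle u\cdot A^{-1}u\rangle\le4K/\alpha_1+2\,{\rm Tr}A^{-1}.$$

Inserting this into (8), integrating, and using (7) gives

$$\mathcal Y(\tau)\le\int_0^\tau\dot J\,\big(\mathcal Y/\alpha_1+{\rm Tr}A^{-1}/2\big)\,ds .$$

Gronwall's lemma now proves (6).

### 3.2 Detailed fluctuation theorem (DFT) in the limit

The substitution $u\to-u$ turns $v$ into $-v$ and leaves (5) unchanged. Hence (3) relates the distribution of $Y_n$ to its distribution under the reversed protocol, marked by a tilde:

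$$\tilde p(-Y)=e^{-Y}p(Y).\tag{9}$$

It follows that ${\rm Prob}(Y_n\le-s)\le e^{-s}$ and $\langle|Y_n|\rangle\le\langle Y_n\rangle+2$.

If $\sum_k1/\alpha_k<\infty$, the bound (6) makes both families of distributions tight. By Sect. 2.2, *every sequence of cutoffs has a subsequence along which both distributions converge, and the limits obey (9) and $\langle e^{-Y}\rangle=1$.*

The summability condition is sharp for a bound on the mean in this class. For $v=0$, the variance of mode $k$ is $1/\kappa+e_k$ with $\dot e_k=-2\nu\alpha_ke_k+\dot\kappa/\kappa^2$ and $e_k(0)=0$. This mode contributes $\frac12\int\dot\kappa e_k\,d\tau$, which is asymptotic to $J/4\alpha_k$ for large $k$. For $J>0$, the mean thus diverges whenever $\sum_k1/\alpha_k$ does.

### 3.3 Examples

Consider the KPZ equation on a ring of length $L$,

$$\partial_\tau h=\nu\nabla^2h+\lambda(\nabla h)^2+\zeta,\qquad\langle\zeta(r,\tau)\zeta(r',\tau')\rangle=2D\,\delta(r-r')\,\delta(\tau-\tau').\tag{10}$$

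Its Fourier truncation has the form (4) for $u=\nabla h$, with doubly degenerate eigenvalues $(2\pi k/L)^2$. For arbitrary protocols $\nu(\tau),\lambda(\tau),D(\tau)$ and any cutoff,

$$\langle Y_n\rangle\le\frac{\pi^2}{6}\big(e^{JL^2/4\pi^2}-1\big).$$

Another example is the vorticity equation of a two-dimensional periodic fluid with dissipation $(-\nabla^2)^\theta$, $\theta>1$, and the noise that preserves the enstrophy measure [16].

In (10), the spatially averaged height moves with velocity $\lambda|u|^2/L$ plus noise. This is the same quantity that enters (5), which suggests that the excess entropy production can be expressed through the height.

## 4 A unifying fluctuation theorem for the KPZ equation

### 4.1 The continuum equation

From now on $\lambda/\nu$ is a nonzero constant, while $\nu$, $D$ and even $L$ may vary. Measure height in units of $\nu/\lambda$ and position in units of $L$, and take $2\nu\,d\tau/L^2$ as the new time increment. On the ring of unit length, (10) becomes $\partial_\tau h=\frac12\nabla^2h+\frac12(\nabla h)^2+\sigma\dot W$. The only remaining parameter is

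$$c(\tau)\equiv\sigma^2(\tau)=\lambda^2DL/\nu^3,\qquad\beta(\tau)\equiv1/c(\tau).$$

The equation is understood in the standard Cole-Hopf sense [17]. That is, $h=\ln Z$, where $Z$ is the Itô solution of

$$\partial_\tau Z=\tfrac12\nabla^2Z+\sigma(\tau)Z\,\dot W\tag{11}$$

and $\dot W$ is unit space-time white noise. The protocol $\beta$ is any positive, continuous, piecewise $C^2$ function on $[0,t]$.

Split the height into its mean $H(\tau)=\int h\,dr$ and its shape $y=h-H$. At constant $\beta$, the shape has the steady state $\pi_\beta$, the law of $\sigma$ times a Brownian bridge with its spatial mean subtracted [17]. Unless stated otherwise, $y(0)$ is drawn from $\pi_{\beta_0}$ and $H(0)=0$. The reversed process $\tilde h$ is defined in the same way with the protocol $\tilde\beta(\tau)=\beta(t-\tau)$.

### 4.2 The theorem

Define

$$\Sigma[h]\equiv\int_0^t\dot\beta\,dH+\Psi(\beta_t)-\Psi(\beta_0)+\frac12\int_0^t\frac{\dot\beta^2}{\beta}\,d\tau,\tag{12}$$

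$$\Psi(\beta)\equiv\frac12\ln\beta-\frac1{24\beta}.\tag{13}$$

The first integral is defined by integration by parts on each smooth piece of the protocol. Let time reversal act as

$$(\Theta\tilde h)(r,\tau)\equiv-\tilde h(r,t-\tau)+\tilde H(t)-\ln(\beta_\tau/\beta_0).\tag{14}$$

Substitution gives $\Sigma[\Theta\tilde h]=-\tilde\Sigma[\tilde h]$, where $\tilde\Sigma$ is (12) for the reversed protocol.

*The main result is that, for every such protocol and every bounded path observable $O$,*

$$\boxed{\ \big\langle e^{-\Sigma[h]}\,O[h]\big\rangle=\big\langle O[\Theta\tilde h]\big\rangle\ }\tag{15}$$

*Moreover, all moments of $H(\tau)$, and hence of $\Sigma$, are finite. The moments of $H(\tau)$ have bounds that depend only on their order, on $t$ and on $\max c$.*

The laws of $h$ and $\Theta\tilde h$ are thus equivalent, although the protocol passes through mutually singular steady states. For constant $\beta$ one has $\Sigma=0$, and (15) reduces to the known reversal symmetry of the stationary equation [16].

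### 4.3 Integral fluctuation theorem

Let the initial shape have an arbitrary positive density $f_0$ relative to $\pi_{\beta_0}$, and let $f_1$ be any normalized density relative to $\pi_{\beta_t}$. Then

$$\big\langle e^{-\Sigma}\,f_1(y_t)/f_0(y_0)\big\rangle=1 .\tag{16}$$

This is the continuum counterpart of (1). The factor $1/f_0$ restores the stationary initial condition. Equation (15), extended by monotone convergence to non-negative $O$, then gives $\langle f_1(-\tilde y_0)\rangle=1$, because $\pi_{\beta_t}$ is even.

By (15), the actual law of $y_t$ has a density relative to $\pi_{\beta_t}$. Choosing this density for $f_1$ gives the IFT for the trajectory entropy production $\Sigma-\ln f_1(y_t)+\ln f_0(y_0)$.

### 4.4 Jarzynski relation and DFT

Setting $O=1$ in (15) yields

$$\Big\langle\exp\Big[-\int_0^t\dot\beta\,dH\Big]\Big\rangle=\Big(\frac{c_0}{c_t}\Big)^{1/2}\exp\Big[\frac{c_0-c_t}{24}+\frac12\int_0^t\frac{\dot\beta^2}{\beta}\,d\tau\Big].\tag{17}$$

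Taking $O$ to be a function of $\Sigma$ yields the DFT $\tilde p(-\Sigma)=e^{-\Sigma}p(\Sigma)$. For a symmetric protocol the two distributions coincide.

For a linear ramp $\beta=\beta_0+m\tau$, only the final mean height enters:

$$\langle e^{-mH(t)}\rangle=(c_0/c_t)^{(1+m)/2}\,e^{(c_0-c_t)/24}.\tag{18}$$

In each of the two processes, let $X$ be the final mean height plus half the change of $\ln\beta$. Then (15) gives

$$\tilde p(X)=e^{-mX-\Psi(\beta_t)+\Psi(\beta_0)}\,p(X).\tag{19}$$

The height distributions under rising and falling noise are exponential tilts of each other.

### 4.5 Expanding and contracting rings

Keep $\nu,\lambda,D$ fixed and stretch the ring uniformly, as in models of growth on enlarging substrates [18]. Let $\bar h$ be the spatially averaged height in the original units, and set $g=\lambda^2D/\nu^3$. Undoing the rescaling of Sect. 4.1 turns (12) into

$$\Sigma=-\frac{\nu}{2\lambda D}\int\dot L\,d\bar h-\frac12\ln\frac{L_t}{L_0}-\frac{g(L_t-L_0)}{24}+\int\frac{\dot L^2}{4\nu gL}\,d\tau .$$

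The theorem thus relates growth on an expanding ring to growth on a contracting one, for any protocol $L(\tau)$.

### 4.6 Second law

Let $\gamma(\beta)\equiv-\Psi'(\beta)=-c/2-c^2/24$. This is the known stationary growth velocity on the ring [19]. It was not used in obtaining (13), so the agreement is an independent check.

Jensen's inequality applied to (17) gives $\langle\Sigma\rangle\ge0$. The stronger inequality

$$\int_0^t\dot\beta\,\big(d\langle H\rangle-\gamma\,d\tau\big)\ge0\tag{20}$$

is proven in Sect. 5.5. Under a linear ramp of $\beta$, an interface with decreasing noise advances at least as far as the quasistatic prediction, and one with increasing noise at most as far.

### 4.7 Fluctuation-dissipation theorem

For the linear ramp, the theorem links the response of the mean height to its variance in the undriven steady state:

$$\frac{\partial}{\partial m}\Big[\langle H(t)\rangle_m-\int_0^t\gamma(\beta_0+m\tau)\,d\tau\Big]_{m=0}=\frac12\big[{\rm Var}_0H(t)-c_0t\big].\tag{21}$$

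To prove this, write $\Sigma=mQ_m$ with

$$Q_m=H(t)-\int_0^t\gamma\,d\tau+\frac m2\int_0^tc\,d\tau .$$

The remainder of the second-order expansion of $e^{-\Sigma}$ is at most $|\Sigma|^3(1+e^{-\Sigma})/6$. Its mean is $O(|m|^3)$ by the moment bounds and the identity $\langle|\Sigma|^3e^{-\Sigma}\rangle=\langle|\tilde\Sigma|^3\rangle$. Hence $\langle e^{-\Sigma}\rangle=1$ implies

$$\langle Q_m\rangle=\tfrac m2\langle Q_m^2\rangle+O(m^2).$$

Since $Q_m\to Q_0$ in mean square (Sect. 5.5), one obtains $\langle Q_0\rangle=0$ and then (21).

The following scaling argument is heuristic, but it bears on the question about exponents raised in [2]. On a large ring, with roughness exponent $\chi$ and dynamic exponent $z$, the variance of $\int h\,dr$ should scale as $Lt^{(2\chi+1)/z}$. The ramp changes $\beta$ by $mt$, so the excess displacement should scale as $L\,mt\,t^{\chi/z}$, in the spirit of [20]. Equation (21) then requires $z=1+\chi$. With $\chi=1/2$ this gives $z=3/2$, without an appeal to Galilean invariance.

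## 5 Derivation

The proof uses the O'Connell-Yor polymer [21], placed on a ring and given a time-dependent noise. For constant noise, its convergence to the KPZ equation is known [22]. The limit needed here is derived in full.

### 5.1 An exact lattice identity

For $j$ modulo $N$, let

$$dZ_j=N^2(Z_{j-1}-Z_j)\,d\tau+\sigma\sqrt N\,Z_j\,dB_j .\tag{22}$$

This linear system has a positive global solution. Set

$$h_j=\ln Z_j,\qquad u_j=h_j-h_{j-1},\qquad U(u)=e^{-u}-1+u,\qquad E=\sum_jU(u_j).$$

Itô's formula gives $dh_j=-[N^2U'(u_j)+Nc/2]\,d\tau+\sigma\sqrt N\,dB_j$. Because $\sum_ju_j=0$, the mean height $H=N^{-1}\sum_jh_j$ obeys

$$dH=N(E-c/2)\,d\tau+\sigma\,d\bar B,\qquad\bar B=N^{-1/2}\sum_jB_j .\tag{23}$$

The shape $y_j=h_j-H$ evolves autonomously on the hyperplane $\sum_jy_j=0$ and is independent of $\bar B$.

Using $\partial_jE=U'(u_j)-U'(u_{j+1})$, decompose the drift as

$$-N^2U'(u_j)=-\tfrac{N^2}2\partial_jE+w_j,\qquad w_j=-\tfrac{N^2}2\big[U'(u_j)+U'(u_{j+1})\big].$$

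Both $w\cdot\nabla E$ and $\nabla\cdot w$ are telescoping sums and vanish. The shape therefore obeys (2), with $v$ the projection of $w$ onto the hyperplane and

$$M=1,\qquad D=Nc/2,\qquad\phi=N\beta E+\ln\mathcal Z_N(\beta),\qquad\mathcal Z_N=\int e^{-N\beta E}dy .$$

It is started from $e^{-\phi}$, with $H(0)=0$.

The orthogonal map $(Ry)_j=-y_{-j}$ sends $u_j$ to $u_{1-j}$. It preserves $E$ and satisfies $v(Ry)=-Rv(y)$. The dual process is thus $R\tilde y$, and (3) becomes

$$\langle e^{-Y_N}O[y]\rangle=\langle O[R\tilde y(t-\cdot)]\rangle,\qquad Y_N=\int_0^tN\dot\beta E\,d\tau+\Delta\ln\mathcal Z_N .\tag{24}$$

Here $\Delta$ denotes the change between $\beta_0$ and $\beta_t$.

It remains to include $H$. By (23), the conditional law of $H(\tau)$ given the shape path is the same as that of $\tilde H(t)-\tilde H(t-\tau)$ given that $R\tilde y(t-\cdot)$ equals this path. Now let

$$G=\int_0^t\dot\beta\sigma\,d\bar B,\qquad V={\rm Var}\,G=\int_0^t\frac{\dot\beta^2}{\beta}\,d\tau .$$

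By the Cameron-Martin formula, the weight $e^{-G-V/2}$ shifts $H(\tau)$ by $-\int_0^\tau\dot\beta c\,ds=-\ln(\beta_\tau/\beta_0)$. Combining these facts with (24) gives

$$\langle e^{-\Sigma_N}O[h_j(\tau)]\rangle=\big\langle O\big[-\tilde h_{-j}(t-\tau)+\tilde H(t)-\ln(\beta_\tau/\beta_0)\big]\big\rangle ,\tag{25}$$

where $\Sigma_N\equiv Y_N+G+V/2$. Eliminating $E$ through (23) leaves

$$\Sigma_N=\int_0^t\dot\beta\,dH+\Delta\Psi_N+\frac V2,\qquad\Psi_N=\ln\mathcal Z_N+\frac N2\ln\beta .\tag{26}$$

On the reversed path in (25), $\Sigma_N$ takes the value $-\tilde\Sigma_N$.

### 5.2 Limit of the steady state

Put $\theta=N\beta$. In the steady state the $u_j$ are independent variables with density $e^{-\theta U}/\mathcal N$, conditioned on having zero sum. Before conditioning, $\theta e^{-u_j}$ is Gamma distributed with parameter $\theta$. Therefore

$$\mathcal N=e^\theta\theta^{-\theta}\Gamma(\theta),\qquad\hat q(k)\equiv\langle e^{iku_j}\rangle=\theta^{ik}\,\Gamma(\theta-ik)/\Gamma(\theta).$$

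The mean is $1/2\theta+O(\theta^{-2})$, the variance is $1/\theta+O(\theta^{-2})$, and the fourth moment is $O(\theta^{-2})$. By Donsker's theorem, the unconditioned partial sums converge to a Brownian motion with drift $c/2$ and variance $c$ per unit length.

A local limit theorem holds as well. The product formula for the Gamma function gives

$$|\hat q(k)|^2=\prod_{l\ge0}\Big(1+\frac{k^2}{(\theta+l)^2}\Big)^{-1}\le\Big(1+\frac{k^2}{4\theta^2}\Big)^{-\theta}.$$

For $N'\ge\delta N$ with $\delta>0$ fixed and $N$ large, Bernoulli's inequality then yields

$$|\hat q(k)|^{N'}\le(1+\delta k^2/8\beta)^{-1},$$

which is integrable. By Fourier inversion, the density $q_{N'}$ of a sum of $N'$ terms converges uniformly to the corresponding Gaussian density whenever $N'/N$ converges. Two conclusions follow.

(i) Up to a factor independent of $\beta$, $\mathcal Z_N=\mathcal N^Nq_N(0)$. The local limit theorem and Stirling's series give

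$$q_N(0)\to(2\pi c)^{-1/2}e^{-c/8},\qquad N\ln\mathcal N=\frac N2\ln\frac{2\pi}{N\beta}+\frac c{12}+o(1).$$

The divergent term $\frac N2\ln\beta$ cancels in (26). Since $c/12-c/8=-c/24$, one finds $\Delta\Psi_N\to\Delta\Psi$.

(ii) Conditioning reweights the first $N-N'$ steps by $q_{N'}(-S)/q_N(0)$, where $S$ is their sum. This bounded factor converges uniformly to the one that turns Brownian motion into a bridge. The conditioned walk therefore converges to the bridge on every interval $[0,1-\delta]$, and cyclic symmetry gives tightness on the rest of the ring. The initial shape thus converges in law to $\pi_{\beta_0}$ in the supremum norm.

By Skorokhod's representation, the initial data may be taken to converge uniformly almost surely, independently of the noise. Sections 5.3 and 5.4 are conditional on these data.

### 5.3 Limit of the dynamics

Introduce the moving cell index $j(r,\tau)=\lfloor Nr+N^2\tau\rfloor$ modulo $N$, and set $Z^N(r,\tau)=Z_{j(r,\tau)}(\tau)$. The processes

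$$B_j(\tau)=\sqrt N\int_0^\tau\!\!\int\mathbf 1\{j(r,s)=j\}\,W(dr\,ds)$$

are independent standard Brownian motions. With this choice, $\bar B$ and $G$ do not depend on $N$.

Duhamel's formula for (22) reads

$$Z^N(r,\tau)=\int p^N(r,\tau;r',0)Z^N(r',0)\,dr'+\int_0^\tau\!\!\int p^N(r,\tau;r',s)\,\sigma(s)Z^N(r',s)\,W(dr'ds).\tag{27}$$

The kernel is $N$ times a Poisson probability wrapped around the ring:

$$p^N=\sum_{-N/2<k\le N/2}\exp\Big\{N^2(\tau-s)\big(e^{-2\pi ik/N}-1\big)+\frac{2\pi ik}{N}\big[j(r,\tau)-j(r',s)\big]\Big\}.$$

The solution of (11) obeys (27) with the periodic heat kernel $p$ in place of $p^N$.

The $k$-th term of $p^N$ is bounded in modulus by $e^{-8k^2(\tau-s)}$ and converges to $e^{-2\pi^2k^2(\tau-s)+2\pi ik(r-r')}$. Hence $p^N\to p$ uniformly in $r,r'$ for $\tau>s$. Since $\int p^Ndr'=1$, it also follows that

$$\int(p^N)^2dr'\le\sup p^N\le C(\tau-s)^{-1/2}.\tag{28}$$

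Itô's isometry, (28) and Gronwall's lemma bound $\langle(Z^N)^2\rangle$ uniformly in $N$, $r$ and $\tau\le t$. The same holds for $\langle Z^2\rangle$.

Subtracting the two integral equations shows that $d_N(\tau)=\sup_r\langle|Z^N-Z|^2\rangle$ obeys

$$d_N(\tau)\le\epsilon_N(\tau)+C\int_0^\tau(\tau-s)^{-1/2}d_N(s)\,ds .$$

The term $\epsilon_N$ collects the errors from the initial data and from $p^N-p$. It is bounded and tends to zero for each $\tau$, by (28) and dominated convergence. The bounded function $\limsup_Nd_N$ thus satisfies the homogeneous inequality and must vanish.

### 5.4 Control of the logarithm

Passing from $Z^N$ to $h^N=\ln Z^N$ requires a bound on the lower tail. It is obtained by a convexity argument due to Talagrand, in the form used by Moreno Flores [23].

Equation (22) is linear and preserves order. Therefore $h_j(\tau)$ differs by at most $\max_i|h_i(0)|$ from its value for the flat initial condition $Z_i(0)=1$. For the flat initial condition, the Feynman-Kac formula gives

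$$\hat Z\equiv Z_j(\tau)=\mathbb E_\xi\,e(\xi),\qquad e(\xi)=\exp\Big[\sqrt N\int_0^\tau\sigma\,dB_{\xi(s)}-\frac N2\int_0^\tau c\,ds\Big].$$

Here $\xi$ is the Poisson walk run backwards from $j$. In particular $\langle\hat Z\rangle=1$, and $\ln\hat Z$ is a convex function of the noise path.

For two independent walks, define the overlap $\ell=N\int_0^\tau c\,\mathbf 1\{\xi=\xi'\}\,ds$. With gradients and norms taken in the Cameron-Martin space,

$$\langle\hat Z^2\rangle=\mathbb E\,e^{\ell},\qquad\big\langle\hat Z^2\,\|\nabla\ln\hat Z\|^2\big\rangle=\big\langle\mathbb E\,[e(\xi)e(\xi')\,\ell]\big\rangle=\mathbb E\,\ell e^{\ell}.$$

Both are at most $\mathbb E\,e^{2\ell}$, which is the second moment for the protocol $2c$. By Sect. 5.3, this is bounded by a constant $C_0$ depending only on $t$ and $\max c$.

The Paley-Zygmund inequality gives ${\rm Prob}(\hat Z\ge\frac12)\ge1/4C_0$. Markov's inequality gives ${\rm Prob}(\hat Z^2\|\nabla\ln\hat Z\|^2>8C_0^2)\le1/8C_0$. The set

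$$\mathcal A=\{\hat Z\ge\tfrac12,\ \|\nabla\ln\hat Z\|\le6C_0\}$$

therefore has probability at least $1/8C_0$. By convexity, $\ln\hat Z\ge-\ln2-6C_0\rho$ within Cameron-Martin distance $\rho$ of $\mathcal A$.

The Gaussian isoperimetric inequality [24] states that this neighbourhood has probability at least $\Phi(\Phi^{-1}({\rm Prob}\,\mathcal A)+\rho)$, where $\Phi$ is the standard normal distribution function. Thus $\ln\hat Z$ has a Gaussian lower tail, uniformly in $N$, $j$ and $\tau$. Its upper tail is at most exponential because $\langle\hat Z\rangle=1$.

All moments of $h^N(r,\tau)$ are consequently uniformly bounded. Together with Sect. 5.3, this shows that $Z(r,\tau)>0$ almost surely and that $h^N(r,\tau)\to h(r,\tau)$ in every $L^p$, $p<\infty$. Bounded convergence in $r$ and $\tau$ then gives

$$\int|h^N(r,\tau)-h(r,\tau)|\,dr\to0\quad\text{for each }\tau,\qquad\Sigma_N\to\Sigma,\tag{29}$$

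in conditional mean and hence in probability. The second limit also uses (26) and conclusion (i).

Fatou's lemma transfers the moment bounds to $h$. They persist after averaging over the initial data, since the supremum of a Brownian bridge has all moments. This proves the moment statement of Sect. 4.2.

### 5.5 Completion of the proof

For almost every $r$, one has $-j(r,\tau)=j(r_N-r,t-\tau)$, where $r_N=1/N-Nt$ modulo 1. In the moving frame, the right-hand side of (25) therefore involves $\Theta$ applied to $\tilde h^N(r_N-r,\cdot)$.

Choose a subsequence with $r_N\to r_*$. Apply Sect. 2.2 to (25), taking for $\omega$ any finite collection of height profiles, regarded as elements of $L^1$. The required convergence is (29), for the forward and the reversed protocol. The law of the continuum process $\tilde h$ is invariant under $r\to r_*-r$, and this map leaves $\tilde H$ unchanged. The reflection can thus be dropped. Since the finite-dimensional distributions determine the path law, (15) is proven.

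For (20), note that $Y_N\to\Sigma-G-V/2$ in probability, while $\langle e^{-Y_N}\rangle=1$ by (24). Fatou's lemma and Jensen's inequality give $\langle\Sigma\rangle\ge V/2$, which is (20).

Finally, drive the ramps of Sect. 4.7 with the same noise and the same unit bridge. The estimate of Sect. 5.3, now with a fixed kernel and varying $\sigma$, shows that $Z(r,t)$ is continuous in $m$ in probability. The uniform moment bounds then give $Q_m\to Q_0$ in mean square.

## 6 Concluding remark

Fluctuation theorems do not need a finite free energy difference or a finite total entropy production. For the one-dimensional KPZ equation, the finite quantity that remains is linear in the mean height, so that testing the relations requires no measurement of slopes.

The exact formula has been proven for constant $\lambda/\nu$. For other protocols, Sect. 3 establishes the DFT for every limit point of the truncated distributions, but not that the limit is unique. The corresponding problem for the KPZ equation in higher dimensions, where the steady state is unknown, remains open.
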